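# Large deviations for fractional Brownian rough paths below the Hurst threshold 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millet and Sanz-Solé proved Schilder's theorem for the rough path of fractional Brownian motion $W$ with Hurst index $H>1/4$. We treat every $H\in(0,1/2)$. We determine the large deviations, in rough path topology, of the lift of $\varepsilon W$ interpolated linearly at mesh $1/n$, in every joint limit $\varepsilon\to0$, $n\to\infty$ in which this lift tends to the trivial path. For $H<1/4$, Schilder's rate function is correct if and only if $\varepsilon^2n^{1-4H}\to0$. At this threshold the rate function acquires an explicit area term, and beyond it the speed changes. For $H=1/4$ the same holds with $\log n$ in place of $n^{1-4H}$. We also construct, for every $H$, a geometric rough path above $W$ itself that satisfies Schilder's theorem.

## 1. Introduction

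### 1.1 Notation

Let $d\ge2$ and $H\in(0,1/2)$. Let $W$ be a standard $d$-dimensional fractional Brownian motion on $[0,1]$. Its Cameron–Martin space is $\mathcal H$, with norm $\|h\|$ and closed unit ball $B$. Paths start at $0$. For $I=[s,t]$ we write $x_I=x_{s,t}=x_t-x_s$, and $X_I=X_{s,t}$ for two-parameter functions. The piecewise linear interpolation of $x$ at the points $j/n$ is $x^{(n)}$.

We denote by $S(x)_{s,t}$ the signature of $x$ truncated at level $N$, by $\pi_k$ the projection on level $k$, and by $\delta_\varepsilon$ the dilation. The state space $\Omega$ is any one of the following Polish spaces of geometric rough paths [FV10, Ch. 8–9]. Each is the completion of the signatures of smooth paths for the stated metric.

* $\Omega^{\rm H\ddot ol}_\alpha$, for $0<\alpha<H$ and $N=\lfloor1/\alpha\rfloor$, with metric $\max_{k\le N}\sup_I|\pi_k(X_I-Y_I)|/|I|^{k\alpha}$.
* $\Omega^{\rm var}_p$, for $p>\min(4,1/H)$ and $N=\lfloor p\rfloor$, with metric $\max_{k\le N}\sup_{\mathcal P}\big(\sum_{I\in\mathcal P}|\pi_k(X_I-Y_I)|^{p/k}\big)^{k/p}$, where $\mathcal P$ ranges over partitions of $[0,1]$.

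Every $h\in\mathcal H$ has finite $q$-variation for some $q<2$ (Lemma 5), so $S(h)$ is defined by Young integration. *Schilder's rate function* is

$$\Lambda(X)=\tfrac12\|h\|^2\ \text{ if }X=S(h),\ h\in\mathcal H,\qquad \Lambda(X)=\infty\ \text{ otherwise.}$$

### 1.2 Previous results

For $H>1/4$, the lifts $S(W^{(2^m)})$ converge to a canonical rough path $\mathbf W$ (Coutin and Qian [CQ]). Millet and Sanz-Solé [MS] proved that $\delta_\varepsilon\mathbf W$ satisfies a large deviation principle (LDP) in $p$-variation, with speed $\varepsilon^{-2}$ and rate $\Lambda$. This extended the Brownian case of [LQZ].

Friz and Victoir [FV07], [FV10, Thm 15.55] obtained the Hölder topology, and covered Gaussian processes whose covariance has finite $\rho$-variation for some $\rho<2$. There are also versions for capacities [BGQ] and Laplace asymptotics [In]. For fractional Brownian motion, all these results need $H>1/4$.

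For $H\le1/4$, the Lévy area of $W^{(n)}$ diverges [CQ]. Non-canonical lifts exist [LV, NT, Xu], but no square-integrable lift is local [CF]. Unterberger [Un] proved a central limit theorem for the rescaled area. Hairer [Ha] proved that equations driven by mollified and suitably damped fractional Brownian motion converge in law to diffusions along Lie brackets. To my knowledge, the large deviations of the lifted approximations were not known for any $H\le1/4$, and no lift with rate $\Lambda$ was known in this range.

### 1.3 New results

For integers $l\ge1$ put

$$\rho_l=\tfrac12\big((l+1)^{2H}+(l-1)^{2H}\big),\qquad c_l=l^{2H}-\rho_l,\qquad c_l'=\tfrac12(l^{2H}+\rho_l-1).$$

Then $c_l,c'_l>0$ and $c_lc_l'\sim H(1-2H)\,l^{4H-2}$. For $n\geq 2$ define

$$v_n=\begin{cases}n^{1-4H}\sum_{l\ge1}c_lc_l', & H<1/4,\\ \frac18\log n, & H=1/4,\\ 1, & H>1/4.\end{cases}$$

Let $\mathcal A$ be the space of absolutely continuous paths $a$ of antisymmetric $d\times d$ matrices such that
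$$\|a\|^2:=\sum_{i<j}\int_0^1|\dot a^{ij}_t|^2dt<\infty.$$
For $(h,a)\in\mathcal H\times\mathcal A$, the multiplicative functional

$$\Big(1,\ h_{s,t},\ \int_s^th_{s,u}\otimes dh_u+a_{s,t}\Big)$$

has finite $5/2$-variation. Let $S(h,a)$ be its Lyons extension to level $N$. The map $(h,a)\mapsto S(h,a)$ is injective, and $S(h,0)=S(h)$. Finally, set

$$X^{\varepsilon,n}=S(\varepsilon W^{(n)}).$$

**Theorem 1.** *Let $H\in(0,1/2)$, and let $\varepsilon\to0$ and $n\to\infty$ along a sequence. In each case below, $X^{\varepsilon,n}$ satisfies the LDP in $\Omega$ with a good rate function.*

1. *If $\varepsilon^2v_n\to0$, the speed is $\varepsilon^{-2}$ and the rate is $\Lambda$.*
2. *If $\varepsilon^2v_n\to\lambda\in(0,\infty)$, the speed is $\varepsilon^{-2}$. The rate is*
$$\tfrac12\|h\|^2+\tfrac1{2\lambda}\|a\|^2\quad\text{at }S(h,a),\qquad\text{and }\infty\text{ elsewhere}.$$
3. *If $\varepsilon^2v_n\to\infty$ and $\varepsilon^4v_n\to0$, the speed is $(\varepsilon^4v_n)^{-1}$. The rate is $\frac12\|a\|^2$ at $S(0,a)$, and $\infty$ elsewhere.*

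**Theorem 2 (sharpness).** *Let $\varepsilon\to0$ and $n\to\infty$ along a sequence.*

1. *$X^{\varepsilon,n}$ tends in probability to the trivial rough path if and only if $\varepsilon^4v_n\to0$.*
2. *$X^{\varepsilon,n}$ satisfies the LDP with speed $\varepsilon^{-2}$ and rate $\Lambda$ if and only if $\varepsilon^2v_n\to0$.*

Theorem 1 contains the theorem of [MS]. For $H>1/4$, case 1 holds for every $n=n(\varepsilon)\to\infty$. Take $n(\varepsilon)$ dyadic and so large that $P(\operatorname{dist}(X^{\varepsilon,n},\delta_\varepsilon\mathbf W)>\varepsilon)\le e^{-\varepsilon^{-3}}$. The two families are then exponentially equivalent.

For $H\le 1/4$, Theorem 1 holds in $p$-variation for every $p>4$, however small $H$ is. The next result extends the statement of [MS] for a single fixed lift of $W$.

**Theorem 3.** *Let $H\in(0,1/2)$ and $N=\lfloor1/H\rfloor$. There is a rough path $\widetilde{\mathbf W}$, a Borel function of $W$ with first level $W$, such that for every $\alpha\in(\frac1{N+1},H)$:*

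* *$\widetilde{\mathbf W}\in\Omega^{\rm H\ddot ol}_\alpha$ almost surely;*
* *$\delta_\varepsilon\widetilde{\mathbf W}$ satisfies the LDP in $\Omega^{\rm H\ddot ol}_\alpha$ with speed $\varepsilon^{-2}$ and good rate $\Lambda$.*

This lift is not canonical. Its construction uses the whole path and does not commute with dilations.

**Corollary 4.** *Let $V_1,\dots,V_d$ be $C_b^5$ vector fields on $\mathbb R^e$, and let $dY=\varepsilon\sum_iV_i(Y)\,dW^{(n),i}$ with $Y_0=y_0$. In each case of Theorem 1, $Y$ satisfies the LDP in the uniform topology with the same speed. Its rate at $y$ is the infimum of the rates of $S(h,a)$ over all $(h,a)$ for which $y$ solves the Young equation*

$$dy=\sum_iV_i(y)\,dh^i+\sum_{i<j}[V_i,V_j](y)\,da^{ij},\qquad y(0)=y_0.$$

### 1.4 Method and credit

The main step is a bound, uniform in $n$, on all levels of the signature of a typical path translated by a Cameron–Martin path (Proposition 9). For $H\le1/4$, the usual Young pairing between $W$ and $\mathcal H$ is not available. We use the Dirichlet form of $W$ instead.

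Several ideas come from earlier work.

* Bounding signatures level by level through the Poincaré inequality is due to Gassiat and Klose [GK], following [LOTT]. They also control the mean of level four by symmetry.
* Deducing exponential tightness from Gaussian isoperimetry is a method of Borell and Ledoux; see [Le].
* Hairer and Weber [HW] studied joint limits of noise strength and regularisation for singular SPDEs.
* Lemma 13 is a version of the Lyons–Victoir construction [LV].

## 2. Preliminaries

Constants in $\lesssim$ may depend on $d,H,N$ and fixed exponents. They never depend on $n$, $\varepsilon$, the interval or the path.

For $g$ in the truncated tensor algebra with $\pi_0g=1$, put

$$\|g\|_k=\max_{1\le j\le k}(j!\,|\pi_jg|)^{1/j}.$$

By the binomial formula, $\|gg'\|_k\le\|g\|_k+\|g'\|_k$. Also $\|\exp x\|_k=|x|$ for $x\in\mathbb R^d$.

### 2.1 Standard tools

The first three facts are in [FV10, Ch. 6, 8, 9]. The last two are in [Bo, Le].

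* **Young integration.** Let $1\le q<2$. Then $\|S(x)_I\|_N\lesssim\|x\|_{q\text{-var};I}$. On sets bounded in $q$-variation, $x\mapsto S(x)$ is uniformly continuous for the uniform norms.
* **Lyons' extension theorem.** A continuous multiplicative functional of degree 2 with finite $5/2$-variation has exactly one continuous multiplicative extension to level $N$ with $\sup_{\mathcal P}\sum_{I\in\mathcal P}\|X_I\|_N^{5/2}<\infty$.
* **Interpolation.** Uniform convergence and a uniform $\alpha'$-Hölder bound imply convergence in the $\alpha$-Hölder metric for $\alpha<\alpha'$. Uniform convergence and a uniform $p'$-variation bound imply convergence in $p$-variation for $p>p'$.
* **Poincaré inequality and hypercontractivity.** Let $F$ be a polynomial of degree at most $k$ in finitely many values of $W$. Then $\operatorname{Var}F\le E\sup_{h\in B}|\partial_hF|^2$ and $\|F\|_{L^r}\le C_{k,r}\|F\|_{L^2}$.
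* **Borell's inequality.** If $\mathcal G$ is closed and $P(W\in\mathcal G)\ge\frac12$, then $P(W\notin\mathcal G+rB)\le e^{-r^2/2}$.

### 2.2 Splitting

A *cell* is an interval $[(j-1)/n,j/n]$. A *grid interval* is an interval that is a nonempty union of cells. A *polygon* is a continuous path that is affine on each cell.

Every interval splits into at most one grid interval and at most two subintervals of cells. If $x$ is a polygon and $J$ lies in a cell $C$, then $\|S(x)_J\|_k=n|J|\,|x_C|$. Subadditivity therefore gives two facts, which we invoke as *splitting*.

* A bound $\|S(x)_I\|_k\le L|I|^\gamma$ on grid intervals, with $0<\gamma\le1$, extends to all intervals with constant $3L$. This holds pathwise and in $L^r$.
* A bound on $\sum_j\|S(x)_{I_j}\|_k^r$, with $r\ge1$, for all families of non-overlapping grid intervals extends, up to a constant, to all non-overlapping families.

### 2.3 The Dirichlet form

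For a step function $f:\mathbb R\to\mathbb R^d$ supported in $[0,1]$,

$$\mathcal E(f):=E\Big(\int f\cdot dW\Big)^2=\frac{H(1-2H)}2\iint_{\mathbb R^2}\frac{|f(u)-f(u')|^2}{|u-u'|^{2-2H}}\,du\,du'.\tag{1}$$

Indeed, in each coordinate both sides equal $|I|^{2H}$ for $f=\mathbf 1_I$, and polarisation gives the general case. If $f$ is supported in $I=[s,t]$, then (1) reads

$$\mathcal E(f)=\frac{H(1-2H)}2\iint_{I^2}\frac{|f(u)-f(u')|^2}{|u-u'|^{2-2H}}\,du\,du'+H\int_I|f(u)|^2\big((u-s)^{2H-1}+(t-u)^{2H-1}\big)du.\tag{2}$$

For $h\in\mathcal H$ define the local energy

$$\omega_h(I)=\sup\Big\{\Big(\int f\cdot dh\Big)^2:\ f\text{ a step function supported in }I,\ \mathcal E(f)\le1\Big\}.$$

It is increasing in $I$. It satisfies $\omega_h(I)\le\|h\|^2$ and $|h_I|^2\le\omega_h(I)|I|^{2H}$.

**Lemma 5.** *For non-overlapping intervals $I_j\subset I$,*

$$\sum_j\omega_h(I_j)\le2\,\omega_h(I).\tag{3}$$

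*With $q=(H+\frac12)^{-1}<2$, for all intervals $I$ and all $n\ge1$,*

$$\|h\|_{q\text{-var};I}+\|h^{(n)}\|_{q\text{-var};I}\lesssim\|h\|\,|I|^H.\tag{4}$$

The embedding (4) is known; see [FV06, FGGR].

*Proof.* Let $f_j$ be supported in $I_j$ with $\mathcal E(f_j)\le1$, and put $a_j=\int f_j\cdot dh$. For almost every $(u,u')$, at most two of the differences $f_j(u)-f_j(u')$ are nonzero. So (1) gives $\mathcal E(\sum a_jf_j)\le2\sum a_j^2$. Hence

$$\sum a_j^2=\int\Big(\sum a_jf_j\Big)\cdot dh\le\Big(2\,\omega_h(I)\sum a_j^2\Big)^{1/2},$$

which proves (3). Since $q/2+qH=1$, Hölder's inequality gives

$$\sum_j|h_{I_j}|^q\le\sum_j\omega_h(I_j)^{q/2}|I_j|^{qH}\le(2\|h\|^2)^{q/2}|I|^{qH}.$$

This proves (4) for $h$. Splitting gives it for $h^{(n)}$. ∎

## 3. Uniform bounds on all levels

In this section $I$ and $J$ are grid intervals unless stated otherwise. Put $\mu=\max(1,4H)$ and $v(I)=v_n|I|^\mu$. Since $|I|\ge1/n$,

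$$|I|^{4H}\lesssim v(I).\tag{5}$$

For a function $\varphi\ge0$ of grid intervals, define

$$\mathcal K\varphi(I)=n^{-2}\sum_{J\subset I}|J|^{2H-2}\varphi(J).$$

**Lemma 6.** *(a) If $\psi\ge0$ satisfies (3) in place of $\omega_h$, and $\gamma>-2H$, then $\mathcal K(\psi\,|\cdot|^\gamma)(I)\lesssim\psi(I)|I|^{\gamma+2H}$.*

*(b) $\mathcal K(|\cdot|^{2H})(I)\lesssim v(I)$.*

*Proof.* (a) The intervals $J\subset I$ of length $l/n$ fall into at most $l$ non-overlapping families. So the left side is at most
$$2\psi(I)\,n^{-1}\sum_{l\le n|I|}(l/n)^{\gamma+2H-1}\lesssim\psi(I)|I|^{\gamma+2H}.$$

(b) There are at most $n|I|$ intervals of each length. So the left side is at most $|I|\,n^{1-4H}\sum_{l\le n|I|}l^{4H-2}$. This is $\lesssim v(I)$ in each of the three ranges of $H$. ∎

For a polygon $x$, set

$$R_k(x;I)=\sup_{u\le u'\text{ in }I}\|S(x)_{u,u'}\|_k,\qquad Q(x;I)=\mathcal K\big(R_1(x;\cdot)^2\big)(I).$$

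Both are increasing in $I$.

**Lemma 7 (derivative bound).** *Let $x$ be a polygon, $h\in\mathcal H$, $2\le k\le N$, and $R=R_{k-1}(x;I)$. Then*

$$\Big|\frac d{d\tau}\Big|_{\tau=0}\pi_kS(x+\tau h^{(n)})_I\Big|^2\lesssim\omega_h(I)\,\Gamma_k(x;I),$$

*where*

$$\Gamma_k(x;I)=R^{2k-2}|I|^{2H}+R^{2k-4}Q(x;I)+R^{2k-6}\,\mathcal K\big(R_{k-1}(x;\cdot)^4\big)(I).$$

*The last term is omitted when $k=2$.*

*Proof.* Write $X=S(x)$ and $I=[s,t]$, and let $e_1,\dots,e_d$ be the standard basis. By variation of constants, the derivative equals

$$\sum_i\int_IF_i(u)\,dh^{(n),i}_u,\qquad F_i(u)=\pi_k(X_{s,u}\,e_i\,X_{u,t}).$$

Fix one tensor coordinate. On each cell of $I$, let $f_i$ be the average over that cell of this coordinate of $F_i$. Put $f_i=0$ off $I$. The corresponding coordinate of the derivative is $\int f\cdot dh$, whose square is at most $\omega_h(I)\mathcal E(f)$. It remains to show $\mathcal E(f)\lesssim\Gamma_k$.

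Since $|F_i|\lesssim R^{k-1}$, the second term of (2) is $\lesssim R^{2k-2}|I|^{2H}$. For $u<u'$ in $J\subset I$, Chen's identity gives

$$F_i(u')-F_i(u)=\pi_k\big(X_{s,u}\,(X_{u,u'}e_i-e_iX_{u,u'})\,X_{u',t}\big).$$

Level zero of $X_{u,u'}$ cancels. Level $j\in\{1,\dots,k-1\}$ contributes $\lesssim R^{k-1-j}|\pi_jX_{u,u'}|$. Separating $j=1$ from $j\ge2$ gives

$$|F_i(u')-F_i(u)|\lesssim R^{k-2}R_1(x;J)+R^{k-3}R_{k-1}(x;J)^2,\tag{6}$$

where the last term is absent for $k=2$.

Now consider the double integral in (2). A cell paired with itself contributes nothing. Take two distinct cells, with convex hull $J$. The difference of the values of $f$ on them obeys the bound (6). The integral of $|u-u'|^{2H-2}$ over their product is $\lesssim n^{-2}|J|^{2H-2}$; this includes adjacent cells, because $H>0$. Summing over $J$ gives the other two terms of $\Gamma_k$. ∎

**Proposition 8 (typical paths).** *For $k\le N$ and $1\le r<\infty$,*

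$$\|R_k(W^{(n)};I)\|_{L^r}\lesssim v(I)^{1/4},\qquad\|Q(W^{(n)};I)\|_{L^r}\lesssim v(I).$$

*Proof.* The variable $R_1(W^{(n)};I)$ is at most the oscillation of $W$ on $I$, whose $L^r$ norm is $C_r|I|^H$ by scaling. By (5), this gives the case $k=1$. Minkowski's inequality and Lemma 6(b) give the bound on $Q$.

Assume the claim for $k-1$ and all $r$. Let $g=S(W^{(n)})_I$.

*Variance.* Lemma 6(a), with $\psi(J)=|J|$ and $\gamma=\mu-1$, and (5) give

$$\big\|\mathcal K(R_{k-1}^4)(I)\big\|_{L^2}\lesssim\mathcal Kv(I)\lesssim v(I)|I|^{2H}\lesssim v(I)^{3/2}.$$

By Cauchy–Schwarz and (5), each term of $\Gamma_k(W^{(n)};I)$ therefore has expectation $\lesssim v(I)^{k/2}$. The Poincaré inequality and Lemma 7 yield
$$E|\pi_kg-E\pi_kg|^2\lesssim v(I)^{k/2}.$$

*Mean.* On $I=[s,t]$, the process $u\mapsto W_{s+t-u}-W_t$ has the same law as $u\mapsto W_u-W_s$. This reflection preserves the grid, and reversing a path inverts its signature. Hence $g^{-1}$ has the same law as $g$.

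From $g^{-1}=\sum_{j\ge0}(1-g)^j$ we see that $\pi_kg+\pi_k(g^{-1})$ is a linear combination of products of lower levels of $g$, of total degree $k$. Therefore

$$2|E\pi_kg|=\big|E\big(\pi_kg+\pi_k(g^{-1})\big)\big|\lesssim E\|g\|_{k-1}^k\lesssim v(I)^{k/4}.$$

*Supremum.* By hypercontractivity and the induction hypothesis, the $L^r$ norm of $\|S(W^{(n)})_J\|_k$ is $\lesssim v_n^{1/4}|J|^{\mu/4}$. By splitting, this holds for all intervals $J$. Let $\mathcal D_m$ be the partition of $I$ into $2^m$ equal intervals. Subadditivity and continuity give

$$R_k(W^{(n)};I)\le2\sum_{m\ge0}\max_{J\in\mathcal D_m}\|S(W^{(n)})_J\|_k.$$

The $L^r$ norm of the right side is $\lesssim v(I)^{1/4}\sum_m2^{m/r-m\mu/4}$. The series converges for $r>4$, which suffices. ∎

Fix an exponent $b$ with

$$\max(3/5,\,1-2H)<b<\mu.\tag{7}$$

Put $Z(w;I)=R_N(w^{(n)};I)^4+Q(w^{(n)};I)$, and define the closed set of continuous paths

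$$\mathcal G_n=\{w:\ Z(w;I)\le K_0\,v_n|I|^b\text{ for all grid intervals }I\}.$$

We claim that $K_0$ can be chosen independently of $n$ so that

$$P(W\in\mathcal G_n)\ge\tfrac12.\tag{8}$$

Let $\ell_m=2^m/n\le1$, with $m\ge0$. Every grid interval with length in $[\ell_m,2\ell_m)$ lies in one of the at most $2/\ell_m$ grid intervals $[j\ell_m,(j+3)\ell_m]\cap[0,1]$, $0\le j<1/\ell_m$. Since $Z$ is increasing in $I$, Proposition 8 gives

$$E\sup_I\Big(\frac{Z(W;I)}{v_n|I|^b}\Big)^r\lesssim\sum_{m:\,\ell_m\le1}\ell_m^{(\mu-b)r-1}\lesssim1$$

when $(\mu-b)r>1$. Markov's inequality proves (8).

**Proposition 9 (translated paths).** *For $w\in\mathcal G_n$ and $h\in\mathcal H$,*

$$R_N\big((w+h)^{(n)};I\big)^4\lesssim\Phi(I):=(1+\omega_h(I))\,v_n|I|^b+\omega_h(I)^2|I|^{4H}.$$

*Proof.* Write $\omega=\omega_h$ and $x_\tau=w^{(n)}+\tau h^{(n)}$. We prove by induction on $k$ that $R_k(x_\tau;I)^4\lesssim\Phi(I)$, uniformly in $I$ and $\tau\in[0,1]$.

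We have
$$R_1(x_\tau;J)^2\lesssim R_1(w^{(n)};J)^2+\omega(J)|J|^{2H}.$$
This gives the case $k=1$. With Lemma 6(a), it also gives

$$Q(x_\tau;I)\lesssim v_n|I|^b+\omega(I)|I|^{4H}.$$

Next, $\omega$ is increasing and $b-1>-2H$. So Lemma 6(a) gives

$$\mathcal K\Phi(I)\le(1+\omega(I))\,v_n\,\mathcal K(|\cdot|^b)(I)+\omega(I)\,\mathcal K(\omega\,|\cdot|^{4H})(I)\lesssim\Phi(I)|I|^{2H}.$$

Consequently,

$$\omega(I)|I|^{2H}\le\Phi(I)^{1/2},\qquad\omega(I)Q(x_\tau;I)\lesssim\Phi(I),\qquad\omega(I)\,\mathcal K\Phi(I)\lesssim\Phi(I)^{3/2}.\tag{9}$$

Assume the claim for $k-1$. The three inequalities in (9) control the three terms of $\Gamma_k$, and give
$$\omega(I)\,\Gamma_k(x_\tau;I)\lesssim\Phi(I)^{k/2}.$$
By Lemma 7, $|\frac d{d\tau}\pi_kS(x_\tau)_I|\lesssim\Phi(I)^{k/4}$. Also $|\pi_kS(x_0)_I|\lesssim\Phi(I)^{k/4}$, because $w\in\mathcal G_n$. Integrating in $\tau$ gives $\|S(x_\tau)_I\|_k\lesssim\Phi(I)^{1/4}$.

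Finally, $\Phi$ is increasing, so

$$R_k(x_\tau;I)\le\max_{J\subset I}\|S(x_\tau)_J\|_k+2R_1(x_\tau;I)\lesssim\Phi(I)^{1/4}.\qquad∎$$

From now on put

$$\eta^2=\varepsilon^2+\varepsilon^4v_n.$$

**Proposition 10.** *Suppose $\eta\to0$ and $n\to\infty$. For each $M\ge1$ there are a compact set $\mathcal C_M\subset\Omega$ and a constant $L_M$ such that*

$$\limsup\eta^2\log P(X^{\varepsilon,n}\notin\mathcal C_M)\le-M^2/2\tag{10}$$

*and, for every fixed partition $\mathcal P$ of $[0,1]$,*

$$\limsup\eta^2\log P\Big(\sum_{[s,t]\in\mathcal P}\|X^{\varepsilon,n}_{s,t}\|_N^{5/2}>L_M\Big)\le-M^2/2.\tag{11}$$

*Proof.* Choose $b$ in (7) so close to $\mu$ that $b/4>\alpha$ in the Hölder case, and $4/b<p$ in the variation case. Assume $\eta\le1$. Constants in this proof may depend on $M$.

By (8) and Borell's inequality, outside an event of probability at most $e^{-M^2/(2\eta^2)}$ we can write $W=w+(M/\eta)h$ with $w\in\mathcal G_n$ and $h\in B$. Multiply the bound of Proposition 9 by $\varepsilon^4$, and use $\varepsilon\le\eta$ and $\varepsilon^4v_n\le\eta^2$. For all grid intervals we obtain

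$$\|X^{\varepsilon,n}_I\|_N^4\lesssim(\eta^2+\omega_h(I))|I|^b+\omega_h(I)^2|I|^{4H},\qquad\omega_h(I)\le1.\tag{12}$$

Put $\alpha'=\min(b/4,H)$ and $p'=4/b>2$. Then (12) gives

$$\|X^{\varepsilon,n}_I\|_N\lesssim|I|^{\alpha'},\qquad\|X^{\varepsilon,n}_I\|_N^{p'}\lesssim|I|+\omega_h(I).$$

By (3) and splitting, the $\alpha'$-Hölder norm and the $p'$-variation of $X^{\varepsilon,n}$ are bounded by a deterministic constant. By Arzelà–Ascoli and interpolation, the signatures of polygons obeying these bounds form a relatively compact subset of $\Omega$. This proves (10).

Since $b>3/5$, (12) also gives

$$\|X_I^{\varepsilon,n}\|_N^{5/2}\lesssim\eta^{5/4}+\omega_h(I)^{5/8}|I|^{3/8}+\omega_h(I)\lesssim\eta^{5/4}+|I|+\omega_h(I).$$

Split each interval of $\mathcal P$ as in Section 2.2. The pieces inside cells have norm $\lesssim n^{-\alpha'}$. By (3), the sum in (11) is at most
$$C\big(1+\#\mathcal P\,(\eta^{5/4}+n^{-5\alpha'/2})\big),$$
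with $C$ independent of $\mathcal P$. Take $L_M=2C$. ∎

## 4. The covariance of the area

Let $A_{s,t}(x)$ be the antisymmetric part of $\pi_2S(x)_{s,t}$, and let $A_t=A_{0,t}$. Thus
$$A^{ij}_{s,t}(x)=\int_s^tx^i_{s,u}\,dx^j_u-\tfrac12x^i_{s,t}x^j_{s,t}.$$
The variables $A_t^{ij}(W^{(n)})$ are centred. By Proposition 8, their variances are $O(v_n)$.

**Lemma 11.** *Let $H\le1/4$, $i<j$ and $k<l$. Then*

$$v_n^{-1}E\big[A^{ij}_s(W^{(n)})\,A^{kl}_t(W^{(n)})\big]\longrightarrow\mathbf 1_{\{(i,j)=(k,l)\}}\min(s,t).$$

*Proof.* If the pairs differ, some index occurs exactly once. Changing the sign of that component of $W$ shows that the expectation is zero. So consider a single pair $(i,j)$.

Let $I=[s',t']$ be a grid interval with $L$ cells. Let $f$ be the step function of cell averages of $u\mapsto W^{(n),i}_{s',u}$ on $I$, and zero off $I$. Then

$$\int_IW^{(n),i}_{s',u}\,dW_u^{(n),j}=\int f\,dW^j.$$

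By independence, this variable has second moment $E\,\mathcal E(f)$, which we compute from (2). The second term of (2) has expectation at most $1$, since $Ef(u)^2\le1$.

Consider two cells whose indices differ by $r\ge1$. By stationarity of increments, the difference of the values of $f$ on them has the law of $\frac12(W^i_{0,r/n}+W^i_{1/n,(r+1)/n})$. Its variance is $n^{-2H}c'_r$. The integral of $H(1-2H)|u-u'|^{2H-2}$ over the product of the two cells is $n^{-2H}c_r$. Hence

$$E\,\mathcal E(f)=n^{-4H}\sum_{r=1}^{L-1}(L-r)\,c_rc'_r+O(1).$$

If $L/n\to\ell>0$, this is asymptotic to $\ell v_n$. For $H<1/4$ this follows by dominated convergence. For $H=1/4$ it follows from $c_rc_r'\sim1/(8r)$.

Given $s<t$, apply this with $s'=\lfloor ns\rfloor/n$ and $t'=\lfloor nt\rfloor/n$. The area over a subinterval of a cell is zero. So, by Chen's identity, $A_t^{ij}(W^{(n)})-A_s^{ij}(W^{(n)})$ differs from $\int f\,dW^j$ by a bounded number of products of two increments. These are $O(1)$ in $L^2$, while $v_n\to\infty$. Thus

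$$v_n^{-1}E\big(A^{ij}_t(W^{(n)})-A^{ij}_s(W^{(n)})\big)^2\to t-s.$$

Polarisation finishes the proof. ∎

## 5. Large deviations of the first two levels

Assume, in this section and in the proof of Theorem 1, that

$$n\to\infty,\qquad\eta\to0,\qquad\varepsilon^2/\eta^2\to\theta\in[0,1].$$

Then $\varepsilon^4v_n/\eta^2\to1-\theta$. Define

$$\Lambda_\theta(h,a)=\frac{\|h\|^2}{2\theta}+\frac{\|a\|^2}{2(1-\theta)},$$

with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

Let $D=\mathbb Q\cap[0,1]$, and give $\mathcal Y=(\mathbb R^d\times\mathfrak{so}(d))^D$ a product metric. Let $\Pi:\Omega\to\mathcal Y$ record $\pi_1X_{0,t}$ and the antisymmetric part of $\pi_2X_{0,t}$ for $t\in D$. This map is continuous. Also put

$$\Psi(h,a)=(h_t,\ A_t(h)+a_t)_{t\in D}.$$

The map $\Psi$ is injective on $\mathcal H\times\mathcal A$.

**Proposition 12.** *$\Pi X^{\varepsilon,n}$ satisfies the LDP in $\mathcal Y$ with speed $\eta^{-2}$. The rate function is good, equals $\Lambda_\theta(h,a)$ at $\Psi(h,a)$, and is infinite elsewhere.*

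*Proof.* **Step 1: quadratic forms.** Write $W=\sum_i\xi_i\phi_i$, where $(\phi_i)$ is an orthonormal basis of $\mathcal H$ and the $\xi_i$ are independent standard normal variables. Let $P_r$ be the projection on the span of $\phi_1,\dots,\phi_r$.

For a symmetric Hilbert–Schmidt operator $T$, put
$$\xi[T]=\sum_{i,j}\langle\phi_i,T\phi_j\rangle(\xi_i\xi_j-\mathbf 1_{i=j}).$$
Its variance is $2\|T\|_{HS}^2$. If $T$ has eigenvalues $\kappa_i$ and $\|T\|_{op}\le1/4$, then

$$\log Ee^{\xi[T]}=\sum_i\big(-\kappa_i-\tfrac12\log(1-2\kappa_i)\big)=\|T\|_{HS}^2\big(1+O(\|T\|_{op})\big),\tag{13}$$

and this quantity is at most $2\|T\|_{HS}^2$.

For $\nu=(t,i,j)$ with $t\in D$ and $i<j$, define symmetric operators on $\mathcal H$ by

$$\langle h,T^\nu_nh\rangle=A_t^{ij}(h^{(n)}),\qquad\langle h,T^\nu h\rangle=A^{ij}_t(h).$$

They are bounded by (4). The operator $T_n^\nu$ has finite rank. Since the area is centred, $A^{ij}_t(W^{(n)})=\xi[T_n^\nu]$.

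Both $h^{(n)}\to h$ and $P_rh\to h$ in the uniform norm, uniformly over $h\in B$. The second convergence holds because the embedding of $\mathcal H$ in the continuous paths is compact. By (4), all these paths are bounded in $q$-variation. Continuity of Young integration therefore gives

$$\|T_n^\nu-T^\nu\|_{op}\to0\quad(n\to\infty),\qquad\gamma_r^\nu:=\|T^\nu-P_rT^\nu P_r\|_{op}\to0\quad(r\to\infty).\tag{14}$$

**Step 2: the high modes.** Let $m=\lceil1/\varepsilon\rceil$, and set

$$U^\nu=(1-P_m)T_n^\nu(1-P_m),\qquad\zeta^\nu=\varepsilon^2\xi[U^\nu].$$

By (14),
$$\|U^\nu\|_{op}\le\|T_n^\nu-T^\nu\|_{op}+\gamma_m^\nu\to0.$$
The operator $T_n^\nu-U^\nu$ has rank at most $2m$ and bounded operator norm. Hence

$$\varepsilon^4\eta^{-2}\|T^\nu_n-U^\nu\|_{HS}^2\lesssim\varepsilon^2m\to0.\tag{15}$$

Take finitely many real numbers $y_\nu$. Since $\varepsilon^2\eta^{-2}\le1$, we may apply (13). Together with (15) and Lemma 11, it gives

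$$\eta^2\log E\exp\Big(\eta^{-2}\sum_\nu y_\nu\zeta^\nu\Big)\longrightarrow\frac{1-\theta}2\sum_{\nu,\nu'}y_\nu y_{\nu'}C(\nu,\nu').$$

Here $C$ is the covariance of independent standard Brownian motions indexed by $i<j$. For $H>1/4$ we have $\theta=1$, and the variance bound $O(v_n)$ replaces Lemma 11.

For fixed $r$, the vector $(\varepsilon\xi_1,\dots,\varepsilon\xi_r)$ is eventually independent of $\zeta$. Its scaled log-Laplace transform tends to $\theta|y|^2/2$. The joint limits are thus finite quadratic forms, and the Gärtner–Ellis theorem [DZ, Thm 2.3.6] gives the LDP for every finite set of coordinates.

By the Dawson–Gärtner theorem [DZ, Thm 4.6.1], $(\varepsilon\xi,\zeta)$ satisfies the LDP in $\mathbb R^{\mathbb N}\times\mathfrak{so}(d)^D$. Its rate is good, and is the supremum of the finite-dimensional rates.

The supremum of $\sum_{I\in\mathcal P}\sum_{i<j}|z^{ij}_I|^2/|I|$ over rational partitions is finite, for $z_0=0$, exactly when $z=a|_D$ for some $a\in\mathcal A$. It then equals $\|a\|^2$. So the rate at $(x,z)$ is $\Lambda_\theta(h,a)$ if $x\in\ell^2$, $h=\sum x_i\phi_i$ and $z=a|_D$. It is infinite otherwise.

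**Step 3: approximation.** Define continuous maps into $\mathcal Y$ by

$$\Psi_r(x,z)=\big(h^{[r]}_t,\ A_t(h^{[r]})+z_t\big)_{t\in D},\qquad h^{[r]}=\sum_{i\le r}x_i\phi_i.$$

By Step 1, they converge to $\Psi$ uniformly on the level sets of the rate in Step 2. The extended contraction principle [DZ, Thm 4.2.23] then yields the proposition, provided that $\Psi_r(\varepsilon\xi,\zeta)$ are exponentially good approximations of $\Pi X^{\varepsilon,n}$.

In a countable product it is enough to check this one coordinate at a time. For each scalar coordinate $\Delta_r$ of $\Pi X^{\varepsilon,n}-\Psi_r(\varepsilon\xi,\zeta)$ and each $c>0$, we need

$$\lim_{r\to\infty}\limsup\ \eta^2\log P(|\Delta_r|>c)=-\infty.\tag{16}$$

At level one, $\Delta_r$ is a coordinate of $\varepsilon\big(W_t^{(n)}-\sum_{i\le r}\xi_i\phi_i(t)\big)$. It is centred Gaussian with variance $\varepsilon^2s_{n,r}^2$, where $\lim_r\lim_ns_{n,r}=0$. Since $\varepsilon\le\eta$, (16) follows.

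At level two, $\Delta_r=\varepsilon^2\xi[E_r]$, where
$$E_r=T_n^\nu-U^\nu-P_rT^\nu P_r.$$
For fixed $r$ we have $\limsup\|E_r\|_{op}\le\gamma_r^\nu$. By (15), also $\varepsilon^4\eta^{-2}\|E_r\|_{HS}^2\to0$. Let $L>0$ satisfy $L\gamma_r^\nu<1/4$. Then (13) and Chebyshev's inequality give, eventually,

$$P(|\Delta_r|>c)\le2\exp\big(-Lc\,\eta^{-2}+2L^2\varepsilon^4\eta^{-4}\|E_r\|^2_{HS}\big).$$

So the upper limit in (16) is at most $-Lc$. As $r\to\infty$ we may take $L$ arbitrarily large. ∎

## 6. Proofs of Theorems 1 and 2 and of Corollary 4

**Proof of Theorem 1.** We prove the LDP with speed $\eta^{-2}$ and rate $\Lambda_\theta(h,a)$ at $S(h,a)$, infinite elsewhere. The three cases of the theorem correspond to $\theta=1$, $\theta=1/(1+\lambda)$ and $\theta=0$. In the second case $\eta^{-2}\sim\theta\varepsilon^{-2}$ and $\theta\Lambda_\theta=\frac12\|h\|^2+\frac1{2\lambda}\|a\|^2$, as required.

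By (10), the laws of $X^{\varepsilon,n}$ are exponentially tight on the Polish space $\Omega$. So every subsequence has a further subsequence that satisfies an LDP with some good rate $\mathcal I$ [DZ, Lemma 4.1.23]. It is enough to identify $\mathcal I$.

The contraction principle, uniqueness of rate functions and Proposition 12 give

$$\inf\{\mathcal I(X):\Pi X=y\}=\begin{cases}\Lambda_\theta(h,a),&y=\Psi(h,a),\\ \infty,&y\notin\Psi(\mathcal H\times\mathcal A).\end{cases}\tag{17}$$

Suppose $\mathcal I(X)<\infty$, and choose $M\ge1$ with $M^2/2>\mathcal I(X)$. For each partition $\mathcal P$, the set
$$\Big\{Y\in\Omega:\ \sum_{I\in\mathcal P}\|Y_I\|_N^{5/2}>L_M\Big\}$$
is open. By (11) and the large deviation lower bound, it does not contain $X$. Since $L_M$ does not depend on $\mathcal P$, the rough path $X$ has finite $5/2$-variation.

By (17), $\Pi X=\Psi(h,a)$ for some $(h,a)$. Since $X$ is geometric, the symmetric part of $\pi_2X$ is $\frac12(\pi_1X)^{\otimes2}$. Continuity and Chen's identity show that $X$ and $S(h,a)$ agree on the first two levels. By uniqueness in Lyons' extension theorem, $X=S(h,a)$.

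Thus $\mathcal I$ is infinite except at points $S(h,a)$. In the fibre of $\Pi$ above $\Psi(h,a)$, only $S(h,a)$ can have finite rate. So (17) gives $\mathcal I(S(h,a))=\Lambda_\theta(h,a)$. It also shows that $S(h,a)\in\Omega$ whenever this value is finite. ∎

**Proof of Theorem 2.** (1) Suppose $\varepsilon^4v_n\to0$. Every subsequence has a further subsequence covered by Theorem 1. The rate there is good and vanishes only at the trivial path. This gives convergence in probability.

Conversely, convergence in probability forces $\varepsilon^2A^{12}_1(W^{(n)})\to0$ in probability. By hypercontractivity and the Paley–Zygmund inequality, this convergence also holds in $L^2$. For $H\le1/4$, Lemma 11 then gives $\varepsilon^4v_n\to0$. For $H>1/4$ this is automatic.

(2) Sufficiency is case 1 of Theorem 1. Conversely, assume the LDP with speed $\varepsilon^{-2}$ and rate $\Lambda$. Then $X^{\varepsilon,n}$ tends to the trivial path, so $\varepsilon^4v_n\to0$ by (1).

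Suppose that $\varepsilon^2v_n\not\to0$. Pass to a subsequence with $\varepsilon^2/\eta^2\to\theta<1$. Take $a\in\mathcal A\setminus\{0\}$, and put $X^*=S(0,a)$ and $c=\Lambda_\theta(0,a)<\infty$.

We have $\Lambda(X^*)=\infty$. By lower semicontinuity, $X^*$ has a closed neighbourhood $F$ on which $\Lambda\ge c+1$. The assumed LDP and Theorem 1 give

$$e^{-(c+o(1))\eta^{-2}}\le P(X^{\varepsilon,n}\in F)\le e^{-(c+1-o(1))\varepsilon^{-2}}.$$

This is impossible, because $\eta^{-2}\le\varepsilon^{-2}$. ∎

**Proof of Corollary 4.** Take $\Omega=\Omega^{\rm var}_{9/2}$. For $C_b^5$ vector fields, the solution map is continuous on $\Omega$ by Lyons' universal limit theorem. The increments of the solution equal its step-4 Euler expansion up to $O(\varpi(s,t)^\gamma)$, for some control $\varpi$ and some $\gamma>1$ [FV10, Ch. 10]. By the contraction principle, it remains to identify the solution $y$ driven by $S(h,a)$.

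This driver has finite $5/2$-variation, and $h$ has finite $q$-variation with $q<2$. So, after changing $\varpi$ and $\gamma>1$, levels three and four and the term $\int_s^t h_{s,u}\otimes dh_u$ are all $O(\varpi(s,t)^\gamma)$. By antisymmetry of $a$, the expansion reduces to

$$y_{s,t}=\sum_iV_i(y_s)h^i_{s,t}+\sum_{i<j}[V_i,V_j](y_s)\,a^{ij}_{s,t}+O(\varpi(s,t)^\gamma),$$

where $[V_i,V_j]=DV_j\,V_i-DV_i\,V_j$. Hence $y$ has finite $q$-variation. Summing over partitions of vanishing mesh shows that $y$ solves the stated Young equation, whose solution is unique. ∎

## 7. A lift of fractional Brownian motion itself

In this section $N=\lfloor1/H\rfloor$ and $\frac1{N+1}<\alpha<\beta<H$. In particular $N\beta<1$. For a path $x$, write $\|x\|_\beta$ for its $\beta$-Hölder seminorm.

**Lemma 13.** *For each $m\ge0$ there is a Borel map $G_m$, defined independently of $\beta$, which lifts $\beta$-Hölder paths to weakly geometric $\beta$-Hölder rough paths and satisfies:*

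* *$G_m(\varepsilon x)=\delta_\varepsilon G_m(x)$;*
* *$G_m(x)_I=S(x^{(2^m)})_I$ for grid intervals of mesh $2^{-m}$;*
* *$\|G_m(x)_I\|_N\lesssim\|x\|_\beta|I|^\beta$ for every interval $I$ inside a cell of that grid, uniformly in $m$.*

*Proof.* For dyadic intervals $I$ of generation at least $m$, we define $g_I=\exp(x_I+z_I)$. Here $z_I$ is a Lie element with components in degrees $2,\dots,N$. In generation $m$, put $z_I=0$.

If $I$ has halves $I'$ and $I''$, put $z_{I'}=z_{I''}=z$, where $z$ solves $g_{I'}g_{I''}=g_I$. By the Baker–Campbell–Hausdorff formula, the degree $k$ part of this equation is

$$2\pi_kz=\pi_kz_I-\mathcal L_k(x_{I'},x_{I''},\pi_2z,\dots,\pi_{k-1}z),$$

with $\mathcal L_k$ a Lie polynomial of total degree $k$. This determines $z$ recursively in $k$, in a way that commutes with dilations.

Assume $x\neq0$. Let $u_k(l)$ be the maximum of $|\pi_kz_I|/(\|x\|_\beta|I|^\beta)^k$ over generation $l$. Then $u_k(m)=0$. If $u_2,\dots,u_{k-1}$ are uniformly bounded, then

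$$u_k(l+1)\le2^{k\beta-1}u_k(l)+C_k.$$

Since $k\beta<1$, induction on $k$ bounds every $u_k$, uniformly in $m$ and $x$. Hence $\|g_I\|_N\lesssim\|x\|_\beta|I|^\beta$.

Products of the $g_I$ define a multiplicative functional on dyadic times. Dyadic chaining gives the Hölder bound inside each cell, and we extend by continuity. ∎

**Proof of Theorem 3.** Define

$$m(x)=\big\lfloor\log_2\log(e+\|x\|_\infty)\big\rfloor,\qquad\widetilde{\mathbf W}=G_{m(W)}(W).$$

A weakly geometric $\beta$-Hölder rough path is a geometric $\alpha$-Hölder rough path [FV10, Ch. 8]. So $\widetilde{\mathbf W}\in\Omega_\alpha^{\rm H\ddot ol}$ almost surely.

Let $n(\varepsilon)=2+\lceil\log(1/\varepsilon)\rceil$ for $\varepsilon<1$. Case 1 of Theorem 1 applies to $X^{\varepsilon,n(\varepsilon)}$. It suffices to show that this family is exponentially equivalent to $\delta_\varepsilon\widetilde{\mathbf W}$ [DZ, Thm 4.2.13].

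Choose $K$ so that $\mathcal G=\{w:\|w\|_\beta\le K\}$ has probability at least $1/2$. By Borell's inequality, $\varepsilon W\in\varepsilon\mathcal G+MB$ outside an event of probability at most $e^{-M^2/(2\varepsilon^2)}$. With $x=\varepsilon W$, we have $\delta_\varepsilon\widetilde{\mathbf W}=G_{m(x/\varepsilon)}(x)$. So it is enough to prove, for each $M$, that

$$\sup_{x\in\varepsilon\mathcal G+MB}\operatorname{dist}\big(G_{m(x/\varepsilon)}(x),\ S(x^{(n(\varepsilon))})\big)\to0\quad\text{as }\varepsilon\to0.\tag{18}$$

Take $\varepsilon_j\to0$ and $x_j=\varepsilon_jw_j+h_j$, with $w_j\in\mathcal G$ and $h_j\in MB$. Passing to a subsequence, we may assume that $h_j\to h\in MB$ uniformly. Put $m_j=m(x_j/\varepsilon_j)$. The norms $\|x_j\|_\beta$ are bounded, and there are two cases:

* if $h\ne0$, then $m_j\to\infty$;
* if $h=0$, then $\|x_j\|_\beta\to0$, by (4) and interpolation.

Let $n_j$ denote either of the sequences $2^{m_j}$ and $n(\varepsilon_j)$, and put $y_j=x_j^{(n_j)}$. In both cases above, $y_j\to h$ uniformly.

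Since $n_j=O(\log(1/\varepsilon_j))$, the Lipschitz constant of $\varepsilon_jw_j^{(n_j)}$ is at most $K\varepsilon_jn_j\to0$. By (4), $\|y_j\|_{q\text{-var};I}\le C|I|^H$ for all $I$. Young integration shows that $S(y_j)$ is bounded in $H$-Hölder norm and converges uniformly to $S(h)$.

By Lemma 13, $G_{m_j}(x_j)$ agrees with $S(x_j^{(2^{m_j})})$ on grid intervals. On an interval $I$ inside a cell, both have norm

$$\lesssim\|x_j\|_\beta|I|^\beta\le\|x_j\|_\beta\,2^{-m_j\beta}.$$

The right side tends to $0$ in both cases. So $G_{m_j}(x_j)$ is bounded in $\beta$-Hölder norm and also converges uniformly to $S(h)$.

By interpolation, both rough paths in (18) converge to $S(h)$ in the $\alpha$-Hölder metric along the subsequence. This proves (18). ∎

## References

[BGQ] H. Boedihardjo, X. Geng, Z. Qian, *Quasi-sure existence of Gaussian rough paths and large deviation principles for capacities*, Osaka J. Math. 53 (2016).

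[Bo] V. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[CF] I. Chevyrev, E. Ferrucci, *Locality of rough path lifts*, arXiv:2606.21049.

[CQ] L. Coutin, Z. Qian, *Stochastic analysis, rough path analysis and fractional Brownian motions*, Probab. Theory Related Fields 122 (2002).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FGGR] P. Friz, B. Gess, A. Gulisashvili, S. Riedel, *The Jain–Monrad criterion for rough paths and applications to random Fourier series and non-Markovian Hörmander theory*, Ann. Probab. 44 (2016).

[FV06] P. Friz, N. Victoir, *A variation embedding theorem and applications*, J. Funct. Anal. 239 (2006).

[FV07] P. Friz, N. Victoir, *Large deviation principle for enhanced Gaussian processes*, Ann. Inst. H. Poincaré Probab. Statist. 43 (2007).

[FV10] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

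[GK] P. Gassiat, T. Klose, *Gaussian rough paths lifts via complementary Young regularity*, arXiv:2311.04312.

[Ha] M. Hairer, *Renormalisation in the presence of variance blowup*, arXiv:2401.10868.

[HW] M. Hairer, H. Weber, *Large deviations for white-noise driven, nonlinear stochastic PDEs in two and three dimensions*, Ann. Fac. Sci. Toulouse Math. 24 (2015).

[In] Y. Inahama, *Laplace approximation for rough differential equation driven by fractional Brownian motion*, Ann. Probab. 41 (2013).

[Le] M. Ledoux, *Isoperimetry and Gaussian analysis*, Lecture Notes in Math. 1648, Springer, 1996.

[LOTT] P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, *A diagram-free approach to the stochastic estimates in regularity structures*, Invent. Math. 237 (2024).

[LQZ] M. Ledoux, Z. Qian, T. Zhang, *Large deviations and support theorem for diffusion processes via rough paths*, Stochastic Process. Appl. 102 (2002).

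[LV] T. Lyons, N. Victoir, *An extension theorem to rough paths*, Ann. Inst. H. Poincaré Anal. Non Linéaire 24 (2007).

[MS] A. Millet, M. Sanz-Solé, *Large deviations for rough paths of the fractional Brownian motion*, Ann. Inst. H. Poincaré Probab. Statist. 42 (2006); arXiv:math/0412200.

[NT] D. Nualart, S. Tindel, *A construction of the rough path above fractional Brownian motion using Volterra's representation*, Ann. Probab. 39 (2011).

[Un] J. Unterberger, *A central limit theorem for the rescaled Lévy area of two-dimensional fractional Brownian motion with Hurst index $H<1/4$*, arXiv:0808.3458.

[Xu] X. Xu, *Stationary causal enhancements of fractional Brownian motion at small Hurst indices*, arXiv:2611.24951.
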